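\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\mathbb S}
\newcommand{\Ha}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\var}{\mathbf{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}:}

\title[Bubbling, genus and decay of almost-minimal surfaces]{Almost-minimal surfaces:\\ bubbling, genus, and sharp decay estimates}
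\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maggi, Scardicchio and Stuvard excluded bubbling for hypersurfaces with prescribed boundary and asymptotically vanishing mean curvature. They assumed that the boundary is accessible from infinity and that its Plateau problem has finitely many solutions, in a strong sense. We show that the second assumption cannot be dropped in any dimension $n\ge2$, even for boundaries on a sphere and uniformly vanishing mean curvature. In $\R^3$ we show that it can be replaced by a bound on the genus. Finally, we prove decay estimates towards an arbitrary smooth limit, with no stability or graphicality assumption. For nondegenerate limits they are sharp for every $L^p$-norm of the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

A soap film subject to gravity has small but non-zero mean curvature. One would like to know whether it is close to a minimal surface spanned by the same wire, and how close. Maggi, Scardicchio and Stuvard \cite{MSS} studied this question for hypersurfaces $M_j\subset\R^{n+1}$ whose boundaries converge to a given $\Gamma$ and whose total mean curvature tends to zero. The difficulty is {\it bubbling}: several sheets of $M_j$ may collapse onto one sheet of the limit.

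Their main theorem excludes bubbling under two assumptions. The first, {\it accessibility from infinity}, asks that each component of $\Gamma$ can be touched by wedges containing $\Gamma$. The second, {\it finiteness and regularity}, asks that every bounded integral varifold which is stationary away from $\Gamma$ and has bounded first variation is an integer combination of finitely many fixed pieces, of unit density and smooth along $\Gamma$. The theorem also estimates the rate of convergence, provided the limit is smooth and strictly stable and the mean curvatures are bounded in $L^p$ for some $p>n$.

The finiteness assumption is verified in \cite{MSS} only for graphs over convex boundaries, and it is natural to hope that accessibility alone suffices. We disprove this, identify the obstruction in $\R^3$, and remove the stability and $L^p$ assumptions from the estimates. Here is a simplified statement, in which $\de_p(M)=\|H_M\|_{L^p(M)}$.

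\begin{theorem*}
Let $n\ge2$. Consider compact, oriented, embedded hypersurfaces $M_j\subset\R^{n+1}$, lying in a fixed ball, with bounded area, with $\pa M_j\to\Gamma$ in $C^1$, and with $\de_1(M_j)\to0$.

\medskip\noindent{\bf Accessibility does not prevent bubbling:} For every $n\ge2$ there is such a sequence with $\pa M_j=\Gamma\subset\Sf^n$ and $\de_\infty(M_j)\to0$ whose limit has a sheet of multiplicity two. When $n=2$, $\Gamma$ consists of four circles.

\medskip\noindent{\bf No-bubbling with bounded genus:} If $n=2$ and the genus of $M_j$ is bounded, then, for arbitrary $\Gamma$, a subsequence converges with no loss of area to a branched minimal surface spanned by $\Gamma$. If $\Gamma$ is accessible from infinity, there is no bubbling and the interior of the limit is smooth and embedded.

\medskip\noindent{\bf Sharp estimates:} Let $\pa M_j=\Gamma$, and let $M_j$ converge without bubbling to a smooth minimal hypersurface $N$. If $N$ has no non-zero Jacobi field vanishing on $\Gamma$, then
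\[
\int_{M_j}\dist(x,N)\le C\,\de_1(M_j)\,,\qquad |\Ha^n(M_j)-\Ha^n(N)|\le C\,\omega_p\big(\de_p(M_j)\big)\qquad(1\le p\le\infty)\,,
\]
where
\begin{equation}\label{omega}
\omega_p(t)=\begin{cases}
t^{np/(n-p)}&\text{if }1\le p<\frac{2n}{n+2}\,,\\
t^2(1+|\log t|)&\text{if }n=2\text{ and }p=1\,,\\
t^2&\text{otherwise}\,.
\end{cases}
\end{equation}
These rates are optimal. For an arbitrary smooth $N$, similar estimates hold with a {\L}ojasiewicz exponent.
\end{theorem*}

\begin{remark}
In the form given in \cite[Definition 3.6]{MSS}, the finiteness assumption already fails for two coaxial unit circles at small distance. Join the circles to a disk in the mid-plane by two catenoidal collars, each leaving that plane at the angle $\arccos(1/4)$. Give the disk multiplicity one and the collars multiplicity two. The result is stationary away from $\Gamma$. By the constancy theorem, a stationary unit-density piece of it is a union of some of the three sheets, and no such union containing the disk is balanced. So the varifold has no decomposition of the required kind. Theorem \ref{thm genus} does apply to this boundary. For the classification of the Plateau-type surfaces that it spans, see \cite{BM}.
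\end{remark}

\begin{remark}
White \cite{Whi21} proved that stationary varifolds with the correct boundary mod $2$ are smooth, with unit density, at boundary points where they lie in a wedge. Our example shows that unit density does not propagate to the interior. It uses a saddle tower of Karcher \cite{Kar} with two parallel wings (see also \cite{PT}), bent along a circle as in the constructions of Kapouleas \cite{Kap}. Ketover \cite{Ket} observed that limits of embedded minimal surfaces can have junctions of even multiplicity.

In every dimension, bubbling under accessibility requires a singular set of positive $\Ha^{n-1}$-measure (Proposition \ref{prop criterion}). The bound $n-1$ on the dimension of the singular set announced in \cite{OAI} leaves this possibility open, and we do not use it.
\end{remark}

\begin{remark}
Compactness under area and genus bounds is classical for minimal surfaces \cite{Whi87}. It is also known when the mean curvature is controlled in $L^2$; see for instance \cite[Theorem 5.5]{Sun} for closed surfaces. In those cases the Gauss--Bonnet theorem bounds the second fundamental form in $L^2$. No such bound follows from $\de_1\to0$. We compare instead the position vector with its harmonic replacement, and then follow the degenerating conformal structures, in the spirit of \cite{JS}.
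\end{remark}

\begin{remark}
In the setting of the decay estimates, $M_j$ need not be a graph over $N$: it may have handles, tentacles and far-away components. Local height and tilt estimates in this range of exponents are due to Brakke \cite{Bra}, Menne \cite{Men}, and Kolasi\'nski and Menne \cite{KM}, where a logarithm also appears for $n=2$, $p=1$. Our estimates are global and hold up to the boundary. We borrow the level set method of Talenti \cite{Tal}, a covering argument of the kind used in \cite{Bra,Men}, and the reduction method of Simon \cite{Sim}.
\end{remark}

The paper is organized as follows. Section \ref{sec prelim} fixes the terminology and gives a criterion for no-bubbling. Section \ref{sec bubbling} contains the counterexample, section \ref{sec genus} the compactness theorem, and section \ref{sec decay} the decay estimates. We do not decide whether bubbling can occur for a connected $\Gamma$ when the genus is unbounded, and we have no analogue of the genus condition for $n\ge3$.

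\section{Almost-minimal surfaces}\label{sec prelim}

\subsection{Convergence, bubbling and accessibility}
Let $n\ge2$, and let $\Gamma\subset\R^{n+1}$ be a smooth, compact, oriented $(n-1)$-dimensional submanifold without boundary. We write $\var(M)$ and $\cur M$ for the varifold and the current of $M$. Smooth, compact, oriented, embedded hypersurfaces $M_j$ form an {\bf almost-minimal sequence} for $\Gamma$ if
\begin{gather*}
\pa\cur{M_j}=(f_j)_\#\cur\Gamma\,,\qquad \|f_j-{\rm id}\|_{C^1(\Gamma)}\to0\,,\\
\sup_j\Big(\Ha^n(M_j)+\max_{M_j}|x|\Big)<\infty\,,\qquad\de_1(M_j)\to0\,.
\end{gather*}
This is the setting of \cite[Theorem 4.1]{MSS}. Along a subsequence, $\var(M_j)$ converges to an integral varifold $V$ with $\|\de V\|\le\Ha^{n-1}\llcorner\Gamma$, and $\cur{M_j}$ converges to an integral current $T$ with $\pa T=\cur\Gamma$. The support of $V$ lies in the convex hull of $\Gamma$, and $\|V\|(B_r(x))\le Cr^n$ by interior and boundary monotonicity \cite{All72,All75}.

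We say that {\bf bubbling} occurs if the density of $V$ is at least $2$ on a set of positive $\Ha^n$-measure. By \cite[Theorem 1.2]{Whi09}, $V$ is the varifold of $T$ plus twice an integral varifold. Hence, if there is no bubbling, $V$ and $T$ are the same unit-density surface.

A point $x\in\Gamma$ is {\bf accessible} if $\Gamma\subset x+\{y:y\cdot\nu_1\ge0,\ y\cdot\nu_2\ge0\}$ for two linearly independent vectors $\nu_1,\nu_2$. We call $\Gamma$ {\bf accessible from infinity} if the accessible points have positive $\Ha^{n-1}$-measure in each component. When $\Gamma$ lies on a sphere, all its points are accessible.

We shall use the Michael--Simon inequality \cite{MS}: for Lipschitz $\varphi\ge0$,
\begin{equation}\label{MS}
\|\varphi\|_{L^{n/(n-1)}(M)}\le C(n)\Big(\int_M\big(|\nabla^M\varphi|+|H_M|\,\varphi\big)+\int_{\pa M}\varphi\Big)\,.
\end{equation}

\subsection{A criterion for no-bubbling}

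\begin{proposition}\label{prop criterion}
Let $V$ be as above, and let $S$ be a compact set with $\Ha^{n-1}(S)=0$. Assume that, near each $x\notin S$, $V$ is a finite sum of smooth minimal hypersurfaces $D_i$ passing through $x$, possibly repeated, plus, if $x\in\Gamma$, one smooth minimal hypersurface $D^+$ with boundary $\Gamma$.

If bubbling occurs, then $\Gamma$ has a component $\Gamma'$ such that, near every $x\in\Gamma'\setminus S$, $D^+$ is contained in some $D_i$. In particular, $\Gamma$ is not accessible from infinity.
\end{proposition}

\begin{proof}
Let $Z$ be the set where the density is at least $2$, and fix $x\notin S$. By analyticity, near $x$ two of the $D_i$ either coincide or meet in an $\Ha^n$-null set. Likewise, $D^+$ either lies in $D_i$ or meets it in a null set. So, near $x$ and up to null sets, $Z$ is an essentially disjoint union of some of the $D_i$, and possibly of $D^+$. In the latter case $D^+$ lies in some $D_i$, and we call $x$ an {\it edge point}.

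A generic translate of a smooth two-dimensional surface misses $S$. Therefore the mod $2$ intersection number of $Z$ with generic loops is invariant under homotopies in $\R^{n+1}\setminus\Gamma$. For a small circle linking $\Gamma$ at $x$, this number is odd exactly when $x$ is an edge point. Thus, for each component $\Gamma'$, either all the points of $\Gamma'\setminus S$ are edge points or none is.

Suppose there are no edge points. Then $\var(Z)$ is stationary in $\R^{n+1}\setminus S$. Cover $S$ by balls with $\sum r_i^{n-1}$ arbitrarily small. Using the corresponding cutoff functions and $\|V\|(B_r(x))\le Cr^n$, we see that $\var(Z)$ is stationary in $\R^{n+1}$. Testing with the position vector gives $\Ha^n(Z)=0$.

Finally, an edge point is not accessible, because a wedge contains no smooth hypersurface passing through a point of its edge.
\end{proof}

\section{Bubbling under accessibility from infinity}\label{sec bubbling}

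\begin{theorem}\label{thm bubbling}
For every $n\ge2$ there exist a smooth $\Gamma\subset\Sf^n$ with four components, and an almost-minimal sequence of connected hypersurfaces $M_j$, such that
\[
\pa M_j=\Gamma\,,\qquad\|H_{M_j}\|_{C^0(M_j)}\to0\,,\qquad\var(M_j)\to2\,\var(D)+\sum_{i=1}^4\var(K_i)\,.
\]
Here $D$ is a smooth compact minimal hypersurface disjoint from $\Gamma$, and $K_i$ is a minimal collar joining $\pa D$ to the $i$-th component of $\Gamma$. When $n=2$, $\Gamma$ consists of four coaxial circles and $D$ is a flat disk.
\end{theorem}

We first describe the surface that resolves the junction along $\pa D$. We use coordinates $(\xi,y)$ on $\R^2\times(\R/2\pi\mathbb Z)$, and call a function {\it even} if it is invariant under $y\mapsto-y$.

\begin{lemma}\label{lem tower}
There are angles $0<\beta_2<\beta_1<\pi/2$ with $\cos\beta_1+\cos\beta_2=1$, and a connected, orientable, properly embedded minimal surface $\T\subset\R^2\times(\R/2\pi\mathbb Z)$, symmetric under $y\mapsto-y$, with the following properties.
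\begin{enumerate}
\item[(i)] Outside a compact set, $\T$ consists of six wings $\{(\sigma v+G(\sigma,y)v^\perp,y):\sigma>\sigma_0\}$. Each $G$ is a constant plus a function which is $O(e^{-\sigma})$ together with all its derivatives. The directions $v$ are $(\cos\beta_i,\pm\sin\beta_i)$, $i=1,2$, and $(-1,0)$ taken twice. The last two wings have different constants.
\item[(ii)] Let $L=\Delta+|A_\T|^2$. Every even continuous function on $\T$ which vanishes at infinity is a uniform limit of functions $L\phi$ with $\phi\in C^\infty_c(\T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{one} We give the Weierstrass data. Let $b=\sqrt{2+2\sqrt7}-1\approx1.70$ and $c=b+2$, so that $bc=1+2\sqrt7$. Set
\[
A=w^2-3\,,\qquad B=2w\,,\qquad R=\frac{(w+b)(w-1)(w-c)}{(w+c)(w+1)(w-b)}\,,
\]
and $Q=(w^2-1)(w^2-b^2)(w^2-c^2)$. Since $bc\,(bc-2)=27$, direct expansion gives
\[
\frac{R'}R=\frac{6(w^4-2w^2+9)}Q=\frac{6(A^2+B^2)}Q\,.
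\]
The forms $-6\,\big(2AB,\ A^2-B^2,\ i(A^2+B^2)\big)\,dw/Q$ have squares adding up to zero, and they have no common zero on the Riemann sphere. The real part of their integral is the conformal minimal immersion
\[
\xi(w)=-\sum_{Q(p)=0}v_p\log|w-p|\,,\qquad y(w)=\arg R(w)\,,\qquad v_p=\pm\frac{(2AB,\,A^2-B^2)}{A^2+B^2}(p)\,,
\]
defined on the sphere minus the zeros of $Q$. The sign is $+$ at the zeros of $R$ and $-$ at its poles. The $v_p$ are unit vectors, and $\sum v_p=0$ by the residue theorem. Explicitly,
\begin{gather*}
v_{\pm1}=(-1,0)\,,\qquad v_{\pm b}=(\cos\beta_1,\pm\sin\beta_1)\approx(0.064,\pm0.998)\,,\\
v_{\pm c}=(\cos\beta_2,\pm\sin\beta_2)\approx(0.936,\pm0.352)\,.
\end{gather*}
Thus $\cos\beta_1+\cos\beta_2=1$. Moreover, in the cyclic order $1,b,c,-c,-b,-1$, the $v_p$ are the consecutive sides of a convex hexagon, whose only collinear sides are $v_{-1}$ and $v_1$.

Near $p$, use as a coordinate the function $\zeta=R^{\pm1}$ which vanishes at $p$. Then $y=\pm\arg\zeta$, and $\xi+v_p\log|\zeta|$ is smooth in $\zeta$. This gives the description of the wings. The second component of $\xi$ is
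\[
\sin\beta_1\log\Big|\frac{w+b}{w-b}\Big|+\sin\beta_2\log\Big|\frac{w+c}{w-c}\Big|\,.
\]
It is positive at $w=1$ and negative at $w=-1$, so the two parallel wings have different constants.

\step{two} We prove that the immersion is injective. Conjugation of $w$ preserves $\xi$ and reverses $y$. Since the zeros and poles of $R$ interlace, $0<y<\pi$ on the open upper half-plane. So it suffices to prove that $\xi$ is injective on the closed upper half-plane, with $\infty$ included and the six punctures removed.

Take $w\ne w'$ there and set $\psi(t)=\log|(w'-t)/(w-t)|$, omitting a factor if $w$ or $w'$ is $\infty$. The level sets of $\psi$ are circles of Apollonius, and none of them is the real line. Hence, on $\R\cup\{\infty\}$, $\psi$ takes each value at most twice and its superlevel sets are arcs. We have
\[
\xi(w)-\xi(w')=\sum_p\psi(p)\,v_p=\int_\R\Big(\sum_{\psi(p)>s}v_p\Big)\,ds\,.
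\]
Let $p^+$ and $p^-$ maximize and minimize $\psi$ among the six punctures. The inner sum vanishes unless $\psi(p^-)\le s<\psi(p^+)$. For such $s$, it is a chord of the hexagon which separates the side $v_{p^+}$ from the side $v_{p^-}$.

If $\{p^+,p^-\}\ne\{\pm1\}$, the line through the midpoints of these two sides meets the interior of the hexagon. All the chords cross it strictly and in the same direction, so the integral is not zero. If $\{p^+,p^-\}=\{\pm1\}$, then $\psi$ is monotone along $b,c,-c,-b$, and $\psi(b)\ne\psi(-b)$. In this case the second component of $\sum\psi(p)v_p$ is not zero.

\step{three} We prove (ii). Suppose it fails for $f$. By the Hahn--Banach theorem and Weyl's lemma there is $\psi\in L^1(\T)$ with $L\psi=0$ and $\int f\psi\ne0$. By interior estimates, $\psi$ vanishes at infinity. It thus extends to a solution of $\Delta\psi+|\nabla\nu|^2\psi=0$ on the sphere, vanishing at the punctures, where $\nu$ is the Gauss map.

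Montiel and Ros \cite{MR} proved that, if all the branch values of a non-constant holomorphic map $\nu$ into $\Sf^2$ lie on a great circle, the only solutions of this equation are the functions $a\cdot\nu$ with $a\in\R^3$. Our $\nu$ has degree two, hence two branch values, and the theorem applies. At the punctures, $\nu$ takes the values $\pm(v_p^\perp,0)$, so $a$ is parallel to the $y$-axis. Then $\psi$ is odd and $\int f\psi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm bubbling}]
\step{one} We construct the limit. Write the points of $\R^{n+1}=\mathbb C\times\R^{n-1}$ as $(re^{i\vartheta},s\,\omega)$ with $\omega\in\Sf^{n-2}$; if $n=2$, take $\omega=1$. A unit-speed curve $q=(r,s)$ with tangent $(\cos\alpha,\sin\alpha)$ generates a minimal hypersurface exactly when
\begin{equation}\label{ode}
\alpha'=(n-2)\,\frac{\cos\alpha}s-\frac{\sin\alpha}r\,.
\end{equation}
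Let $\gamma_0$ be the solution that leaves the axis $r=0$ orthogonally at $(0,1)$. It generates a smooth hypersurface, which is a plane if $n=2$. By \eqref{ode}, $0\le\alpha<\pi/2$ along $\gamma_0$, so $|q|$ increases to infinity.

The polar angle $\varphi$ of $q$ is bounded, and $d\varphi/d\log|q|=\tan(\alpha-\varphi)$. Hence there is a point $J=(r_0,s_0)$ of $\gamma_0$, with $r_0>0$, at which $|\alpha-\varphi|<\pi/2-\beta_1$. We stop $\gamma_0$ at $J$ and let $D$ be the hypersurface it generates.

Let $\gamma_1,\dots,\gamma_4$ solve \eqref{ode} and leave $J$ at angles $\pm\beta_1,\pm\beta_2$ with the tangent of $\gamma_0$. They all point strictly out of the circle $|q|=|J|$, and we stop them on a slightly larger concentric circle. They generate the collars $K_i$, and their endpoints generate $\Gamma$, which lies on a sphere. A final dilation will make this the unit sphere.

\step{two} We insert $\T$ at the junction. Identify the $\xi$-plane with the $q$-plane by the rotation taking $(1,0)$ to the tangent of $\gamma_0$ at $J$. Each wing then points along an arc $\gamma$ issuing from $J$; for the two parallel wings, this arc is $\gamma_0$ run backwards. Let $\Phi(t,h)=\gamma(t)+h\,\gamma'(t)^\perp$, where $t$ is the arclength from $J$.

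For a large integer $k$, let $\e=r_0/k$. Map the $k$-fold cover of $\T$, on which $y\in\R/2\pi k\mathbb Z$, into the $(q,\vartheta)$-space by
\[
(J+\e\xi,\ y/k)\quad\text{off the wings}\,,\qquad\big(\Phi(\e\sigma,\e G(\sigma,y)),\ y/k\big)\quad\text{on the wings}\,.
\]
We interpolate between the two formulas on $\sigma_0\le\sigma\le\sigma_0+1$ by a cutoff function of $\sigma$.

Fix $t_0$ smaller than the lengths of the five arcs. On $t_0/2\le t\le t_0$, cut off $G$ to zero on the four simple wings, and to its limit value on the two parallel wings. For $t\ge t_0$, continue with the $K_i$ and with two hypersurfaces parallel to $D$. Letting $\omega$ vary, we obtain a smooth, connected, orientable hypersurface $M^k$ with boundary $\Gamma$.

In the variables $(\xi,y)$, the ambient metric divided by $\e^2$ is $|d\xi|^2+(r/r_0)^2dy^2+\e^{-2}s^2d\omega^2$. On each compact part of $\T$ the construction depends smoothly on $\e$, and it reduces to $\T$ at $\e=0$. So $M^k$ is embedded there for large $k$. Further out, the wings are graphs of height $O(\e)$ over distinct arcs, apart from the parallel pair, which is kept disjoint by Lemma \ref{lem tower}(i). Thus $M^k$ is embedded.

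The part of $M^k$ within distance $t$ of $\pa D$ has area $O(t+\e)$, and away from $\pa D$ the sheets converge smoothly. Hence $\var(M^k)\to2\var(D)+\sum_i\var(K_i)$.

\step{three} We make the mean curvature small. On compact parts of $\T$, the quantity $\e H_{M^k}$ is smooth in $\e$ and vanishes at $\e=0$. Therefore $H_{M^k}$ converges locally uniformly to an even function $f$ on $\T$. On a wing, for $\sigma\ge\sigma_0+1$ and $t\le t_0/2$,
\[
H_{M^k}=\e^{-1}a^{lm}(\e\sigma,\e G,DG)\,D_{lm}G+a^0(\e\sigma,\e G,DG)\,,
\]
with smooth coefficients independent of $k$. Here $a^{lm}(0,0,DG)D_{lm}G=0$ because $\T$ is minimal, and $a^0(t,0,0)=0$ by \eqref{ode}. It follows that
\begin{equation}\label{wing}
|H_{M^k}|\le C(1+\sigma)e^{-\sigma}+C\e\,.
\end{equation}
For $t\ge t_0/2$ we have $|H_{M^k}|\le C\e$. In particular, $f$ vanishes at infinity.

Given $\eta>0$, Lemma \ref{lem tower}(ii) provides $\phi\in C^\infty_c(\T)$ with $|f-L\phi|\le\eta$. Repeat the construction with the normal graph of $\e\phi$ over $\T$ in place of $\T$. This affects neither embeddedness nor the varifold limit, and \eqref{wing} still holds outside the support of $\phi$. The mean curvature now converges locally uniformly to $f-L\phi$. Hence $\limsup_k\|H_{M^k}\|_{C^0}\le\eta$. We conclude by taking a diagonal sequence as $\eta\to0$, along which the orientation induced on $\Gamma$ is fixed.
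\end{proof}

\section{The compactness theorem}\label{sec genus}

\begin{theorem}[Compactness with bounded genus]\label{thm genus}
Let $n=2$, and let $\{M_j\}_j$ be an almost-minimal sequence for $\Gamma$ with bounded genus. Then there are a compact bordered Riemann surface $\Sigma$, possibly disconnected, and a smooth conformal harmonic map $u:\Sigma\to\R^3$, non-constant on each component and mapping $\pa\Sigma$ homeomorphically onto $\Gamma$, such that, along a subsequence,
\begin{equation}\label{conv}
\var(M_j)\to u_\#\var(\Sigma)\,,\qquad\cur{M_j}\to u_\#\cur\Sigma\,.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] There is no bubbling, unless some component of $\Gamma$ is contained, up to finitely many points, in $u(\Sigma\setminus\pa\Sigma)$. This cannot happen if $\Gamma$ is accessible from infinity.
\item[(ii)] If there is no bubbling, $u$ is an injective immersion on $\Sigma\setminus\pa\Sigma$. If every point of $\Gamma$ is accessible, $u$ is an embedding of $\Sigma$.
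\end{enumerate}
\end{theorem}

The exception in (i) does occur for two concentric circles in a plane \cite[Example 3.4]{MSS}. The genus bound cannot be dropped, by Theorem \ref{thm bubbling}.

\begin{proof}
\step{one} We compare the position vector with a harmonic map. By \eqref{MS}, the closed components of $M_j$ have total area at most $C\de_1(M_j)^2$, and we discard them. Passing to a subsequence, we may then assume that the topological type of $M_j$ is fixed and that $\var(M_j)\to V$.

Let $h_j:M_j\to\R^3$ be harmonic, with $h_j=x$ on $\pa M_j$. By the maximum principle, the $h_j$ are uniformly bounded. Hence
\[
\int_{M_j}|\nabla(x-h_j)|^2=-\int_{M_j}(x-h_j)\cdot\Delta x\le C\,\de_1(M_j)\,.
\]
Applying \eqref{MS} to $|x-h_j|$, we obtain
\begin{equation}\label{harm}
\int_{M_j}|\nabla(x-h_j)|^2+|x-h_j|^2\to0\,.
\end{equation}

\step{two} We take the limit of the conformal structures. Divide each component of $\Gamma$ into three arcs of equal length, and mark on $\pa M_j$ the images of the division points under $f_j$. We apply the Deligne--Mumford compactness theorem to the marked Schottky doubles of the $M_j$; see \cite{Sep,Liu}. No boundary circle is pinched, because each one carries marked points. Along a subsequence, the theorem provides:
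\begin{itemize}
\item a compact bordered Riemann surface $\Sigma'$ and a finite set $P\subset\Sigma'$, divided into pairs of interior points and pairs of boundary points;
\item orientation-preserving embeddings $\varphi_j$ into $M_j$, defined on compact sets exhausting $\Sigma'\setminus P$, which respect the boundaries and send fixed points of $\pa\Sigma'\setminus P$ to the marked points.
\end{itemize}
The pulled-back complex structures converge locally smoothly. If small disks and half-disks around $P$ are removed, the complement of the image of the rest of $\Sigma'$ is a union of {\it necks}. There is one annulus for each interior pair. There is one rectangle for each boundary pair, with two opposite sides lying on $\pa M_j$ and containing no marked points.

Set $u_j=x\circ\varphi_j$ and $v_j=h_j\circ\varphi_j$. These maps have bounded energy. Along a subsequence, $v_j$ converges locally smoothly in the interior of $\Sigma'\setminus P$ to a bounded harmonic map $u$ of finite energy. This map extends across the interior points of $P$. By \eqref{harm}, $\nabla u_j\to\nabla u$ in $L^2_{\rm loc}$ in the interior of $\Sigma'\setminus P$, so $u$ is conformal.

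\step{three} We control the boundary values and the necks. Let $z\in\Sigma'$ and let $r$ be small. For large $j$, the Courant--Lebesgue lemma gives a circle centered at $z$, or a semicircle if $z\in\pa\Sigma'$, with radius in $(r,\sqrt r)$, whose images under $u_j$ and $v_j$ have length at most $\e=C|\log r|^{-1/2}$.

Suppose $z\in\pa\Sigma'\setminus P$. The diameter of the semicircle is mapped to an arc of $\pa M_j$ which has $\e$-close endpoints and contains at most one marked point. This arc has length $O(\e)$. Hence the boundary values of $v_j$ are locally equicontinuous. By the usual barrier argument, $v_j\to u$ locally uniformly on $\Sigma'\setminus P$, up to the boundary.

Next consider a boundary pair in $P$. The two semicircles cut off a rectangle. Its other two sides are disjoint arcs of $\pa M_j$, with corresponding endpoints $\e$-close. Each of them contains no marked point, so it is the shorter arc between its endpoints. The two arcs therefore lie on the same component and are $O(\e)$-close to each other. Being disjoint, both have length $O(\e)$. By the maximum principle, $h_j$ has oscillation $O(\e)$ on the rectangle. Thus $u$ is continuous on $\Sigma'$.

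Every neck cut off in this way, rectangle or annulus, has boundary length $O(\e)$. By \eqref{MS}, its area is at most $C(\e+\de_1(M_j))^2$.

\step{four} We prove \eqref{conv}. Fix a compact set $K\subset\Sigma'\setminus P$ and $\eta>0$. On a neighborhood of $K\cap\pa\Sigma'$ in $K$, we have $\dist(v_j,\Gamma)<\eta$ for all large $j$. By \eqref{harm}, the image of this neighborhood in $M_j$ has area at most
\[
\|V\|\big(\{\dist(\cdot,\Gamma)\le2\eta\}\big)+o(1)\,.
\]
This is small with $\eta$, because $V$ is rectifiable and so $\|V\|(\Gamma)=0$. Together with step three, this shows that all but an arbitrarily small part of the area of $M_j$ is carried by the image of a fixed compact subset of the interior of $\Sigma'\setminus P$.

On such a subset, $\nabla u_j\to\nabla u$ in $L^2$ and $v_j\to u$ uniformly. By \eqref{harm}, $u_j-v_j\to0$ in $L^2$ with respect to the area element of $u_j$. This proves \eqref{conv} with $\Sigma'$ in place of $\Sigma$.

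On each circle of $\pa\Sigma'$, $u$ is a continuous map into a component of $\Gamma$, and it is weakly monotone in the positive direction. The sides of the rectangles are short, so the degrees of these maps add up to one over each component of $\Gamma$. Thus exactly one circle covers each component, and $u$ is constant on the other circles. By reflection, a conformal harmonic map which is constant on a boundary arc is constant. We obtain $\Sigma$ by deleting the components of $\Sigma'$ on which $u$ is constant, which include the closed ones. Then $u:\pa\Sigma\to\Gamma$ is a homeomorphism.

By classical boundary regularity \cite[Chapter 2]{DHT}, $u$ is smooth on $\Sigma$. Moreover, near each $z_0\in\Sigma$,
\begin{equation}\label{branch}
\pa_zu=a\,(z-z_0)^{m-1}+o(|z-z_0|^{m-1})\qquad\text{for some }a\ne0,\ m\ge1\,.
\end{equation}
In particular, $u$ has finitely many branch points and finite fibers.

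\step{five} We prove (i) and (ii). Proposition \ref{prop criterion} applies, with $S$ equal to the image of the branch points, and gives (i).

We claim that $u$ has no transversal self-intersection in the interior. Otherwise, let $x$ be such a point, with preimages outside $P$, and let $e$ be a unit tangent to the curve of intersection. For small $r$, the ball $B_r(x+re/2)$ cuts a disk out of one sheet and $B_r(x-re/2)$ cuts a disk out of the other. The boundaries of these disks have linking number $\pm1$.

Since $u_j=v_j$ on the boundary, \eqref{harm} and the Poincar\'e inequality give $u_j\to u$ in $W^{1,2}_{\rm loc}$ in the interior of $\Sigma\setminus P$. So, for almost every $r$, a subsequence of $u_j$ converges uniformly on the two boundary curves. Their images under $u_j$ are then linked. But they bound disjoint disks in $M_j$, which is impossible. This proves the claim.

Two minimal sheets through a point either coincide near it or cross transversally at nearby points. Hence, if there is no bubbling, $u$ is injective on the set of unbranched interior points. Near an interior branch point, $u=(\zeta^m,\phi(\zeta))$ in suitable coordinates, with $m\ge2$. The function $\phi(\zeta)-\phi(e^{2\pi i/m}\zeta)$ has zero mean on circles, so it vanishes at some $\zeta\ne0$. This contradicts injectivity, so there are no interior branch points.

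Finally, by \eqref{branch}, the blow-up of $u$ at an interior point or at a boundary branch point covers a whole plane. Such a point cannot be mapped to an accessible point. This completes the proof of (ii).
\end{proof}

\section{Sharp decay estimates}\label{sec decay}

Let $N$ be a smooth, compact, oriented, embedded minimal hypersurface with boundary $\Gamma$. Set $L=\Delta+|A_N|^2$ and $K=\{\phi:L\phi=0,\ \phi|_\Gamma=0\}$. We extend $\nu_N$ to a bounded Lipschitz vector field on $\R^{n+1}$. Recall the definition \eqref{omega} of $\omega_p$.

\begin{theorem}[Decay estimates]\label{thm decay}
Let $\{M_j\}_j$ be an almost-minimal sequence with $\pa\cur{M_j}=\pa\cur N$ and $\var(M_j)\to\var(N)$. There are $\kappa=\kappa(N)\in(0,1]$ and minimal hypersurfaces $N_j$ with boundary $\Gamma$, converging smoothly to $N$, with the following property. For every $p\in[1,\infty]$ there is $C$ such that, for all large $j$,
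\begin{align}
\int_{M_j}\dist(x,N_j)&\le C\,\de_1(M_j)^\kappa\,,\label{est1}\\
|\Ha^n(M_j)-\Ha^n(N)|&\le C\,\big(\omega_p(\de_p(M_j))+\de_1(M_j)^{1+\kappa}\big)\,.\label{est2}
\end{align}
If $K=\{0\}$, then $N_j=N$, $\kappa=1$, and
\begin{equation}\label{est3}
|\Ha^n(M_j)-\Ha^n(N)|+\int_{M_j}\big(\dist(x,N)^2+|\nu_{M_j}-\nu_N|^2\big)\le C\,\omega_p(\de_p(M_j))\,.
\end{equation}
\end{theorem}

Strict stability implies $K=\{0\}$. For graphs over $N$, \eqref{est3} with $p=2$ contains the area and $W^{1,2}$ estimates of the main theorem of \cite{MSS}. Suppose now that $n=2$, that all points of $\Gamma$ are accessible, and that $\pa M_j=\Gamma$ with bounded genus. Then Theorem \ref{thm genus} supplies a smooth limit $N$, and Theorem \ref{thm decay} applies to a subsequence with no further assumption.

\begin{remark}[Sharpness]
Adding to $N$ a distant sphere of radius $r$ adds area $cr^n$, with $\de_p=c'r^{n/p-1}$. This gives the first line of \eqref{omega}. The normal graph of $t\phi$, where $\phi|_\Gamma=0$ and $\int\phi L\phi\ne0$, has deficits and distance from $N$ of order $t$, and it changes the area by order $t^2$. Finally, let $N$ be the unit disk in $\R^3$. Take a half-catenoid with neck $\tau$ bounded by $\pa N$, cut it at radius $2\tau$, and close it with a rescaled copy of a fixed cap. Then $\de_1$ has order $\tau$, and the area excess has order $\tau^2|\log\tau|$.
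\end{remark}

\begin{proof}[Proof of Theorem \ref{thm decay}]
By H\"older's inequality we may assume $p<n$, and we set $p^*=np/(n-p)$. Except when $n=2$ and $p=1$, we have $\omega_p(t)=t^{\min\{2,p^*\}}$. We may also assume that $\de_p(M_j)$ is below a small fixed threshold, since otherwise the estimates involving it are trivial. We omit the index $j$, and write $M=M_j$, $\de_p=\de_p(M)$ and $\mu=\Ha^n\llcorner M$. Integrals with no indicated measure are taken with respect to $\mu$.

\step{one} We choose a reference hypersurface. Let $\mathcal E(w)$ be the $L^2(N)$-gradient of the area of the normal graph of $w$, where $w|_\Gamma=0$. It equals the mean curvature of the graph times a factor $1+O(\|w\|_{C^1})$.

The Lyapunov--Schmidt reduction \cite{Sim} gives an analytic map $a\mapsto w_a$, defined near $0\in K$, such that $w_a-a$ is orthogonal to $K$ and of order $|a|^2$, and $\mathcal E(w_a)\in K$. Let $N_a$ be the graph of $w_a$. The function $f(a)=\Ha^n(N_a)$ is analytic, and $\nabla f(a)=\mathcal E(w_a)$. By the {\L}ojasiewicz inequalities, for some $\kappa\in(0,1]$,
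\begin{equation}\label{loj}
|f(a)-f(0)|\le C|\nabla f(a)|^{1+\kappa}\,,\qquad\dist(a,\{\nabla f=0\})\le C|\nabla f(a)|^\kappa\,.
\end{equation}
If $K=\{0\}$, we take $\kappa=1$.

Let $a_j$ minimize $\int\dist(\cdot,N_a)$ over a small closed ball of $K$. Then $a_j\to0$. Set
\[
N'=N_{a_j}\,,\qquad h=\|H_{N'}\|_{C^0}\,,\qquad\rho=\dist(\cdot,N')\,.
\]
Note that $h$ is comparable to $|\nabla f(a_j)|$. Since $N'\to N$ smoothly, all the constants below are independent of $j$.

Fix a small $\rho_0$. On $\{\rho<\rho_0\}$, let $\pi$ be the nearest point projection onto $N'$, and let $d$ be the signed distance from a smooth extension of $N'$ beyond $\Gamma$. Define
\[
U=\{z+t\nu_{N'}(z):z\in N',\ |t|<\rho_0\}\,,\qquad O=\{\rho<\rho_0/2\}\setminus U\,.
\]
Thus $\rho=|d|$ on $U$, while $\rho=\dist(\cdot,\Gamma)$ on $O$. Let $e=|\nabla^Md|^2$ on $M\cap U$, and $e=1$ on $M\setminus U$. With the convention $H=\Div\nu$, on $M\cap U$ we have
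\begin{equation}\label{divd}
\Div^M\nabla d=H_{N'}\circ\pi-d\,|A_{N'}|^2\circ\pi+O(d^2+e)\,.
\end{equation}

\step{two} We estimate $M$ in terms of $g=|H_M|+\rho+h$ and $\gamma=\|g\|_{L^p(M)}$. Note that $\gamma\le\de_p+o(1)$ is small. We claim that
\begin{equation}\label{apriori}
\|\rho\|_{L^{p^*}(M)}+\int|\nabla^M\rho|\le C\gamma\,,\qquad\int(e+\rho^2)\le C\,\omega_p(\gamma)\,.
\end{equation}

On $O$, the Hessian of $\rho$ is $\rho^{-1}\tau\otimes\tau+O(1)$ for a unit vector $\tau\perp\nabla\rho$. Since $M$ has codimension one, this gives $\Div^M\nabla\rho\ge(1-|\nabla^M\rho|^2)/\rho-C$ on $M\cap O$. Let $Z=\zeta(\rho)\nabla\rho$, where $\zeta(t)=e^{C_0t}$ for $t\le\rho_0/2$ and $\zeta$ vanishes for $t\ge3\rho_0/4$. If $C_0$ is large and $\rho_0$ is small, the last inequality and \eqref{divd} yield
\[
\Div^MZ\ge1_O\,\frac{1-|\nabla^M\rho|^2}{2\rho}-C(\rho+h)\qquad\text{a.e. on }M\cap\{\rho>0\}\,.
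\]
Let $\psi$ be Lipschitz and non-decreasing, with $\psi(0)=0$, and constant on $[\rho_0/2,\infty)$. The field $\psi(\rho)Z$ is Lipschitz and vanishes on $\Gamma$. The divergence theorem on $M$ gives
\[
\int\psi'(\rho)|\nabla^M\rho|^2+\int_O\psi(\rho)\,\frac{1-|\nabla^M\rho|^2}{2\rho}\le C\int\psi(\rho)\,g\,.
\]
Set $m(t)=\mu(\rho>t)$ and $G(t)=\int_{\{\rho>t\}}g$, so that $G\le\gamma\,m^{1-1/p}$. We take $\psi=\min\{\cdot,t\}$, and then approximations of $1_{(t,\infty)}$. For $t<\rho_0/2$ (almost every such $t$ in the second inequality) we find
\begin{equation}\label{levels}
\int_{\{\rho\le t\}}e\le C\int_0^tG(s)\,ds\,,\qquad\int_{M\cap\{\rho=t\}}|\nabla^M\rho|\,d\Ha^{n-1}\le C\,G(t)\,.
\end{equation}

Let $P(t)=\Ha^{n-1}(M\cap\{\rho=t\})$. The coarea formula and \eqref{levels} give $P^2\le CG\,|m'|$, while \eqref{MS} gives $m^{1-1/n}\le C(P+G)$. Set $m_*=(C_*\gamma)^{p^*}$, with $C_*$ so large that $G$ can be absorbed in the last inequality whenever $m\ge m_*$. Let $t_*$ be the supremum of those $t\in(0,\rho_0/2)$ with $m(t)\ge m_*$, or $0$ if there are none. Almost everywhere on $(0,t_*)$,
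\begin{equation}\label{talenti}
1\le C\,G\,m^{2/n-2}|m'|\,,\qquad P\le C\,G\,m^{1/n-1}|m'|\,.
\end{equation}

Fix $\lambda$ with $\max\{0,1/p-2/n\}<\lambda<1/p^*$. Integrating the first inequality in \eqref{talenti} gives $t\le C\gamma\,m(t)^{-\lambda}$ for $t<t_*$. In particular $t_*\le C\gamma^{1-\lambda p^*}<\rho_0/2$, so that $m(t_*)\le m_*$. Therefore
\[
m(t)\le C(\gamma/t)^{1/\lambda}+m_*\qquad\text{for all }t>0\,.
\]
Since $\rho$ is bounded and $1/\lambda>p^*$, we obtain $\int\rho^{p^*}\le C\gamma^{p^*}$. Hence also $\int\rho^2\le C\omega_p(\gamma)$. The second inequality in \eqref{talenti} gives $\int|\nabla^M\rho|\le m_*+\int_0^{t_*}P\,dt\le C\gamma$.

It remains to bound $\int e$. Let $g^*$ be the decreasing rearrangement of $g$, and let $\bar g(s)=s^{-1}\int_0^sg^*$. Then $G\le m\,\bar g(m)$ and $\bar g(s)\le\gamma s^{-1/p}$. By \eqref{levels} and \eqref{talenti},
\[
\int e\le m_*+C\int_0^{t_*}G^2m^{2/n-2}|m'|\,dt\le m_*+C\int_{m_*}^{\mu(M)}\bar g(s)^2s^{2/n}\,ds\,.
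\]
The bound $\bar g\le\gamma s^{-1/p}$ shows that the last integral is at most $C\omega_p(\gamma)$, unless $n\ge3$ and $p=2n/(n+2)$. In that case $p>1$ and $\bar g^2s^{2/n}\le\gamma^{2-p}\bar g^p$, so Hardy's inequality bounds the integral by $C\gamma^2$. This proves \eqref{apriori}.

Interpolating $\|\rho\|_{L^p}$ between $L^1$ and $L^{p^*}$, and absorbing, we also obtain
\begin{equation}\label{gamma}
\gamma\le C(\de_p+\Lambda)\,,\qquad\text{where }\Lambda=h+\int\rho\,.
\end{equation}

\step{three} We project $M$ onto $N'$. Let $\chi$ be a cutoff function of $\rho$, equal to $1$ for $\rho\le\rho_0/2$ and to $0$ for $\rho\ge3\rho_0/4$. For a Lipschitz function $\varphi$ supported in $\{\rho<\rho_0\}$, let $\varphi_\#$ be the density on $N'$ of the current $\pi_\#(\varphi\cur M)$. Thus $\varphi_\#$ is the signed sum of the values of $\varphi$ on the fibers of $\pi$ in $M\cap U$. The signed Jacobian of $\pi$ on $M\cap U$ is
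\[
J=(\nu_M\cdot\nabla d)\,\big(1+O(h\rho+\rho^2)\big)\,.
\]
Because $\pa\cur M=\pa\cur{N'}$, the boundary of $\pi_\#(\chi\cur M)-\cur{N'}$ has mass at most $C\mu(\rho>\rho_0/2)$. Every component of $N'$ has non-empty boundary, so the Poincar\'e inequality gives
\begin{equation}\label{degree}
\|\chi_\#-1\|_{L^1(N')}\le C\int\rho^2\,.
\end{equation}
Let $M^-=\{x\in M\cap U:\nu_M\cdot\nabla d\le0\}$. Since $|\nu_M\cdot\nabla d|=1+O(e)$, the area formula and \eqref{degree} give
\begin{equation}\label{area}
\Ha^n(M)-\Ha^n(N')=2\mu(M^-)+O\Big(\int(e+\rho^2+h\rho)\Big)\,.
\end{equation}
By \eqref{apriori} with $p=1$, the error term tends to zero. Hence $\mu(M^-)\to0$ and $\int_{M\cap U}|J-1|\to0$.

Let $M^\circ$ be the set of those $x\in M\cap U$, with $\rho(x)<\rho_0/2$ and $J(x)\ge1/2$, which are the only point of $M\cap U$ on their fiber. The integral over $N'$ of the number of points in a fiber tends to $\Ha^n(N)$. By \eqref{degree}, the fibers are non-empty outside a set of vanishing measure. Therefore $\mu(M\setminus M^\circ)\to0$.

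\step{four} We prove that
\begin{equation}\label{linear}
\Lambda\le C\de_1\,.
\end{equation}
Otherwise $\de_1=o(\Lambda)$ along a subsequence. Since $\Lambda\to0$, \eqref{apriori} and \eqref{gamma} with $p=1$ give
\[
\int(e+\rho^2)=o(\Lambda)\,,\qquad\|\rho\|_{L^{n/(n-1)}}+\int|\nabla^M\rho|\le C\Lambda\,.
\]
In particular, $\int_{M\setminus M^\circ}\rho=o(\Lambda)$ by H\"older's inequality.

Set $u=(\chi d)_\#$, so that $u\circ\pi=d$ on $M^\circ$. The $BV$-norm of $u$ is at most $C\Lambda$. We identify $N'$ with $N$ through the graph map. Along a subsequence, $u/\Lambda\to v$ in $L^1(N)$, and $H_{N'}/\Lambda\to k$ uniformly for some $k\in K$. By step three, $\Lambda^{-1}\int\rho\to\|v\|_{L^1}$. Thus $\|v\|_{L^1}+\|k\|_{C^0}=1$.

Let $\phi\in C^\infty(N)$ vanish on $\Gamma$. Extend it smoothly to the extension of $N'$, and then constantly along normal lines. The field $X=\chi\,(\phi\nabla d-d\,\nabla\phi)$ vanishes on $\Gamma$ and is bounded in $C^1$. In $\Div^MX$, the two terms $\nabla^M\phi\cdot\nabla^Md$ cancel. So \eqref{divd} gives
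\[
\Div^MX=1_U\,\big(\phi\,H_{N'}-d\,L_{N'}\phi\big)+O(e+\rho^2)\qquad\text{on }M\,,
\]
where $H_{N'}$ and $L_{N'}\phi$ are evaluated at $\pi(x)$. We have $|\int\Div^MX|\le C\de_1$. Dividing by $\Lambda$ and passing to the limit, we find
\[
\int_N(k\,\phi-v\,L\phi)\,d\Ha^n=0\,.
\]
The choice $\phi=k$ gives $k=0$. By the Fredholm alternative, it follows that $v\in K$, with $\|v\|_{L^1}=1$.

Now let $a'=a_j+\Lambda v$. Then $w_{a'}-w_{a_j}=\Lambda v+o(\Lambda)$ uniformly. Hence
\[
\dist(\cdot,N_{a'})\le|u-\Lambda v|\circ\pi+o(\Lambda)\ \text{ on }M^\circ\,,\qquad\dist(\cdot,N_{a'})\le\rho+C\Lambda\ \text{ on }M\,.
\]
So $\int\dist(\cdot,N_{a'})=o(\Lambda)$, whereas $\int\rho=(1+o(1))\Lambda$. This contradicts the minimality of $a_j$ and proves \eqref{linear}.

\step{five} We prove that
\begin{equation}\label{minus}
\mu(M^-)\le C\int(e+\rho^2)+C\,\de_p^{p^*}\,.
\end{equation}
Let $\alpha_n$ be the volume of the unit ball of $\R^n$. Choose $r_0$ such that $\Ha^n(N\cap B_r(x))\le1.1\,\alpha_nr^n$ for every closed ball with $r\le r_0$. We claim that there is $\eta>0$ with the following property. For large $j$, no density point $x\notin\Gamma$ of $M^-$ with $\rho(x)<\rho_0/2$ satisfies
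\begin{equation}\label{good}
\int_{B_r(x)}|H_M|\le\eta\,\mu(B_r(x))^{1-1/n}\quad\text{and}\quad\int_{B_r(x)}e\le\eta\,\mu(B_r(x))\qquad\text{for all }r\le r_0\,.
\end{equation}
By H\"older's inequality, a ball $B$ violating one of these conditions satisfies
\[
\mu(B)\le C\Big(\int_B|H_M|^p\Big)^{p^*/p}+C\int_Be\,.
\]
Since $p^*\ge p$, the claim and the Besicovitch covering theorem give \eqref{minus}.

Suppose the claim fails. Then, along a subsequence, there are points $x_j$ as above which satisfy \eqref{good} with $\eta_j\to0$. Define
\[
\Psi_j(r)=\frac{\mu(B_r(x_j))+4\mu(M^-\cap B_r(x_j))}{\alpha_nr^n}\,,\qquad r_j=\sup\{r\le r_0:\Psi_j(r)\ge3/2\}\,.
\]
As $\Psi_j(0^+)=5$, we have $r_j>0$ and $\Psi_j(r_j)\ge3/2$. As $\mu\to\Ha^n\llcorner N$ and $\mu(M^-)\to0$, we have $r_j\to0$.

We blow up at $x_j$ by the factor $1/r_j$. Since $\Psi_j<3/2$ on $(r_j,r_0]$, the masses are locally bounded. Along a subsequence we obtain an integral varifold $V_\infty$, an integral current $T_\infty$, and a limit $\mu^-_\infty$ of the measures $\mu\llcorner M^-$. They satisfy
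\begin{equation}\label{growth}
\limsup_{R\to\infty}\frac{(\|V_\infty\|+4\mu_\infty^-)(B_R)}{\alpha_nR^n}\le\frac32\,.
\end{equation}
We may assume that $\nabla d(x_j)\to\nu_0$. The set $U$ converges either to $\R^{n+1}$ or to a half-space whose boundary is parallel to $\nu_0$. The boundary $\Gamma$ converges to a set $\Gamma_\infty$, which is either empty or an $(n-1)$-plane orthogonal to $\nu_0$ in the boundary of that half-space.

By \eqref{good}, $V_\infty$ is stationary off $\Gamma_\infty$, has tangent planes $\nu_0^\perp$, and has no mass outside the closure of the limit of $U$. Testing with fields orthogonal to $\nu_0$ shows that $V_\infty$ consists of pieces of hyperplanes orthogonal to $\nu_0$, with multiplicity $\theta$ locally constant off $\Gamma_\infty$. If $\sigma$ is the signed multiplicity of $T_\infty$, then $|\sigma|\le\theta$, and $\mu^-_\infty$ has density $(\theta-\sigma)/2$. There are two cases.

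If $U$ converges to $\R^{n+1}$, then \eqref{growth} allows at most one hyperplane, with $\theta=1$. On it, $\sigma$ is a constant integer with $1+2(1-\sigma)\le3/2$, so $\sigma=1$.

If $U$ converges to a half-space, the only possible piece is the half-hyperplane bounded by $\Gamma_\infty$. On it $\sigma=1$, because $\pa T_\infty=\cur{\Gamma_\infty}$. Then \eqref{growth} reads $\theta+2(\theta-1)\le3$, so $\theta=1$.

In both cases $\mu^-_\infty=0$ and $\|V_\infty\|(B_1)\le\alpha_n$. This contradicts $\Psi_j(r_j)\ge3/2$ and proves the claim.

\step{six} We conclude. By \eqref{gamma} and \eqref{linear}, $\gamma\le C\de_p$ and $h\int\rho\le C\de_1^2\le C\omega_p(\de_p)$. So \eqref{apriori}, \eqref{area} and \eqref{minus} give
\[
|\Ha^n(M)-\Ha^n(N')|+\int(e+\rho^2)+\mu(M^-)\le C\,\omega_p(\de_p)\,.
\]
Let $N_j$ correspond to a critical point of $f$ nearest to $a_j$. Then $N_j$ is minimal. Since $|\nabla f(a_j)|\le Ch\le C\de_1$, the estimates \eqref{est1} and \eqref{est2} follow from \eqref{linear} and \eqref{loj}. If $K=\{0\}$, then $N'=N$ and $|\nu_M-\nu_N|^2\le C(e+\rho^2+1_{M^-})$, which gives \eqref{est3}.
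\end{proof}

\end{document}
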